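# Cancellation for the multilinear Hilbert transform by partial fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tao proved that the $k$-linear Hilbert transform, truncated to $r\le |t|\le R$, has norm $o(\log(R/r))$ throughout the open Banach range of exponents. We give a short, self-contained proof, with a power saving and an absolute constant. We expand an $L^2$ norm and apply the identity $\frac1{st}=\frac1{(s-t)t}+\frac1{(t-s)s}$. Up to a bounded error, this gives the same problem with one function fewer.

## 1. Introduction

For $k\ge1$ and $0<r<R$, let
$$
H_{k,r,R}(f_1,\dots,f_k)(x)=\int_{r\le|t|\le R}f_1(x+t)\cdots f_k(x+kt)\,\frac{dt}{t}.
$$

**Theorem 1.** *Let $1<p_1,\dots,p_k,p<\infty$ satisfy $\frac1p=\frac1{p_1}+\dots+\frac1{p_k}$, and put $\theta=\min\big(1-\frac1p,\frac1{p_1},\dots,\frac1{p_k}\big)$. Then, for all $0<r<R$ and $f_j\in L^{p_j}(\mathbb R)$,*
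$$
\|H_{k,r,R}(f_1,\dots,f_k)\|_p\le 9\Big(\log\frac Rr\Big)^{1-\theta 2^{1-k}}\prod_{j=1}^k\|f_j\|_{p_j}.
$$
*In particular, for every $\varepsilon>0$ the operator norm is at most $\varepsilon\log(R/r)$ once $\log(R/r)\ge(9/\varepsilon)^{2^{k-1}/\theta}$.*

The last assertion is Tao's theorem [T, Theorem 1.2], with an explicit threshold.

### Previous results

I know of three earlier proofs that cover all $k$.

- **Tao [T]** uses transference to $\mathbb Z$, a tree selection argument, and the arithmetic regularity and counting lemmas. The regularity lemma rests on the inverse theorem for the Gowers norms.
- **Zorin-Kranich [ZK]** proves the bound $o(\log(R/r))$ for the more general simplex Hilbert transform. He inducts on the degree, using Gowers's Hilbert space regularity lemma, a tree estimate, tree selection with maximal functions, and Calderón–Zygmund theory for the base case.
- **Durcik, Kovač and Thiele [DKT]** bound the simplex form by $C_k(\log(R/r))^{1-2^{1-k}}$ at the exponents $(2^k,2^k,2^{k-1},\dots,2)$. Interpolation then gives a power saving at all other exponents in the open range. They decompose the kernel using Gaussians and run an induction on two families of auxiliary forms. This involves Gaussian domination, a telescoping identity on the Fourier side, and a separate base case. To my knowledge, theirs is the best earlier bound for general $k$.

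Bounds independent of $R/r$ are classical for $k=1$ and due to Lacey and Thiele [LT] for $k=2$. For $k=3$, a recent preprint of OpenAI [O] gives an $L^3\times L^3\times L^3\to L^1$ bound for the untruncated operator. Hu [H] extends it to $2<p_1,p_2,p_3<\infty$, $2/3<p<2$. I know of no uniform bound for $k\ge4$.

### What is new

The main contribution is the proof. It rests on a recursive inequality between the norms of the sharply truncated forms themselves (Lemma 4). There is no decomposition of the functions or into scales, and no regularity lemma, maximal function, Fourier transform or auxiliary family of forms. The base case is that an odd function has integral zero. The only tools are Hölder's inequality and the three-lines lemma. The latter is used to change exponents by interpolation, a step that all three earlier proofs also need.

The same argument recovers the main theorem of [DKT], with a constant independent of $k$. Section 3, which is not needed for Theorem 1, shows that the recursion also improves their power of the logarithm for $H_{k,r,R}$.

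The ingredients are classical. The partial fraction identity underlies Cotlar's identity for the Hilbert transform [C]. Expanding a square and applying it is a known route to Hilbert's inequality; see [MV] and [G]. Passing to products $f(\cdot+h)\overline f$ is Weyl–van der Corput differencing. Induction on the degree appears in [ZK], and a recursion of the same numerical shape appears in [DKT] for their auxiliary forms. The observation here is that partial fractions leave the Hilbert kernel intact after differencing.

## 2. The proof

Fix $0<r<R$ and write
$$
L=\log(R/r),\qquad A=\{t\in\mathbb R:r\le|t|\le R\}.
$$
Let $K(t)=1/t$ on $A$ and $K(t)=0$ elsewhere. Then $K$ is odd and $\|K\|_1=2L$.

It costs nothing to allow arbitrary directions, so fix vectors $v_0,v_1,\ldots\in\mathbb R^d$. For Theorem 1, take $d=1$ and $v_j=j$. For $k\ge0$ and complex-valued functions $f_j$, define
$$
\Lambda_k(f_0,\dots,f_k)=\int_{\mathbb R}K(t)\int_{\mathbb R^d}\prod_{j=0}^kf_j(x+tv_j)\,dx\,dt .
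$$
Call $(p_0,\dots,p_k)$ a *Hölder tuple* if $1\le p_j<\infty$ and $\sum_j1/p_j=1$. For such a tuple, let $N_k(p_0,\dots,p_k)$ be the norm of $\Lambda_k$ on $L^{p_0}\times\dots\times L^{p_k}$. By Hölder's inequality in $x$, the integral converges absolutely and
$$
N_k(p_0,\dots,p_k)\le 2L. \tag{1}
$$
Since $\Lambda_0(f_0)=\int K\cdot\int f_0=0$, we also have
$$
N_0(1)=0. \tag{2}
$$

**Theorem 2.** *Let $k\ge1$. Then*
$$
N_k(2^k,2^k,2^{k-1},\dots,2)\le 9L^{1-2^{1-k}}, \tag{3}
$$
*where the tuple is $(2,2)$ when $k=1$. For every Hölder tuple, with $\theta=\min_j1/p_j$,*
$$
N_k(p_0,\dots,p_k)\le 9L^{1-\theta2^{1-k}}. \tag{4}
$$

When $d=1$ and $v_j=j$, we have $\Lambda_k(f_0,\dots,f_k)=\int f_0\,H_{k,r,R}(f_1,\dots,f_k)$. So Theorem 1 follows by duality from (4) with $1/p_0=1-1/p$.

When $d=k$, $v_0=0$ and $v_1,\dots,v_k$ is the standard basis, $\Lambda_k$ is the truncated simplex Hilbert transform, up to a linear change of variables [ZK, Appendix A]. In that case (3) is the estimate of [DKT].

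### Step 1. Partial fractions survive truncation

**Lemma 3.** *We have*
$$
K(s)K(t)=K(s-t)K(t)+K(t-s)K(s)+E(s,t),\qquad \|E\|_{L^1(\mathbb R^2)}\le36 .
$$

*Proof.* Put $(a,b,c)=(s,-t,t-s)$, so that $a+b+c=0$. Since $K$ is odd,
$$
-E=K(a)K(b)+K(b)K(c)+K(c)K(a).
$$
If $a,b,c$ all lie in $A$, this equals $(a+b+c)/(abc)=0$. If at most one lies in $A$, every term vanishes. If exactly two lie in $A$, one term survives. Any two of $a,b,c$ are area-preserving coordinates on the plane, so
$$
\|E\|_1=3\iint_{\substack{a,b\in A\\ a+b\notin A}}\frac{da\,db}{|ab|}
=12\iint_{\substack{a,b\in A,\ a\ge|b|\\ a+b\notin A}}\frac{da}{a}\,\frac{db}{|b|}.
$$
The second equality uses the symmetries $(a,b)\mapsto(b,a)$ and $(a,b)\mapsto(-a,-b)$.

Fix $b$ in the last integral.

- If $b>0$, then $a+b\notin A$ forces $a+b>R$. Hence $R-b<a\le R$ and $a>R/2$, so the integral of $da/a$ is at most $2b/R$.
- If $b<0$, then $a+b\notin A$ forces $a+b<r$. Hence $|b|\le a<|b|+r$, so the integral of $da/a$ is at most $r/|b|$.

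Therefore
$$
\|E\|_1\le12\Big(\int_r^R\frac2R\,db+\int_r^R\frac r{b^2}\,db\Big)\le 12(2+1)=36.\qquad\square
$$

### Step 2. Removing one function

**Lemma 4.** *For $k\ge1$ and every Hölder tuple $(q_0,\dots,q_{k-1})$,*
$$
N_k(2q_0,\dots,2q_{k-1},2)^2\le4L\,N_{k-1}(q_0,\dots,q_{k-1})+36 .
$$

*Proof.* Let $\|f_j\|_{2q_j}=1$ for $j<k$, and let $\|f_k\|_2=1$. Put $w_j=v_j-v_k$ and
$$
P_t(x)=\prod_{j=0}^{k-1}f_j(x+tw_j).
$$
Hölder's inequality gives $\|P_t\|_2\le1$, and hence $\int|P_sP_t|\le1$ for all $s,t$. Since $K$ and $E$ are integrable, this justifies each use of Fubini's theorem below.

Replacing $x$ by $x-tv_k$ gives
$$
\Lambda_k(f_0,\dots,f_k)=\int f_k(x)\int K(t)P_t(x)\,dt\,dx .
$$
By Cauchy–Schwarz, with $\langle F,G\rangle=\int F\overline G$,
$$
|\Lambda_k(f_0,\dots,f_k)|^2\le\Big\|\int K(t)P_t\,dt\Big\|_2^2=\iint K(s)K(t)\langle P_s,P_t\rangle\,ds\,dt .
$$
Insert Lemma 3. The error $E$ contributes at most $36$. The two main terms give complex conjugate integrals, as one sees by exchanging $s$ and $t$. Writing $s=t+h$ in the first, we obtain
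$$
|\Lambda_k(f_0,\dots,f_k)|^2\le2\int|K(h)|\,\Big|\int K(t)\langle P_{t+h},P_t\rangle\,dt\Big|\,dh+36. \tag{5}
$$

Fix $h$ and set $g_j(y)=f_j(y+hw_j)\overline{f_j(y)}$ for $j<k$. Then $\|g_j\|_{q_j}\le1$ by Cauchy–Schwarz, and
$$
\langle P_{t+h},P_t\rangle=\int\prod_{j=0}^{k-1}g_j(x+tw_j)\,dx=\int\prod_{j=0}^{k-1}g_j(x+tv_j)\,dx .
$$
So the inner integral in (5) is exactly $\Lambda_{k-1}(g_0,\dots,g_{k-1})$. Its modulus is at most $N_{k-1}(q_0,\dots,q_{k-1})$. Since $\|K\|_1=2L$, the lemma follows. $\square$

### Step 3. Induction and interpolation

*Proof of Theorem 2.* If $L\le1$, both claims follow from (1). Assume $L>1$.

Starting from the one-term tuple, the operation "double every entry and append $2$" produces $(2,2)$, $(4,4,2)$, $(8,8,4,2)$, and so on. These are the tuples in (3). Let $M_k$ be the left side of (3), and let $M_0=N_0(1)$. By (2) and Lemma 4,
$$
M_0=0,\qquad M_k^2\le4LM_{k-1}+36 .
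$$
Thus $M_1\le6$. If $k\ge2$ and (3) holds for $k-1$, then
$$
M_k^2\le36L^{2-2^{2-k}}+36\le81L^{2-2^{2-k}}.
$$
This proves (3).

For (4), let $(q_0,\dots,q_k)$ be the tuple in (3). Note that $0<\theta\le1/2$, and define $u_j$ by
$$
\frac1{p_j}=\frac{1-\theta}{u_j}+\frac\theta{q_j}.
$$
The numbers $1/u_j$ sum to $1$, and they are positive because $\theta/q_j<\theta\le1/p_j$. So $(u_0,\dots,u_k)$ is a Hölder tuple.

We finish with the usual Riesz–Thorin argument. By (1) and density, it suffices to consider simple functions with $\|f_j\|_{p_j}=1$. For $z\in\mathbb C$, put
$$
f_{j,z}=\frac{f_j}{|f_j|}\,|f_j|^{\,p_j\left(\frac{1-z}{u_j}+\frac z{q_j}\right)},
$$
with $f_{j,z}=0$ where $f_j=0$. The function $z\mapsto\Lambda_k(f_{0,z},\dots,f_{k,z})$ is entire and is bounded on the strip $0\le\operatorname{Re}z\le1$.

On $\operatorname{Re}z=0$ we have $\|f_{j,z}\|_{u_j}=1$, so its modulus is at most $2L$ by (1). On $\operatorname{Re}z=1$ we have $\|f_{j,z}\|_{q_j}=1$, so its modulus is at most $M_k$. Since $f_{j,\theta}=f_j$, the three-lines lemma gives
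$$
|\Lambda_k(f_0,\dots,f_k)|\le(2L)^{1-\theta}M_k^{\theta}\le9L^{1-\theta2^{1-k}}.\qquad\square
$$

This completes the proof of Theorem 1.

## 3. A by-product: better exponents

Lemma 4 involves only the original forms, so the induction can start from any known bound. In this section $d=1$ and $v_j=j$, and $H_m$ denotes the untruncated principal value operator.

**Proposition 5.** *Let $m\ge1$, and suppose that for all Schwartz functions*
$$
\|H_m(f_1,\dots,f_m)\|_{(m+1)/m}\le B\prod_{j=1}^m\|f_j\|_{m+1}. \tag{6}
$$
*Then there is a constant $C$, depending only on $B$, such that for all $k\ge m$:*

1. *$N_k\le CL^{1-2^{m-k}}$ at the tuple obtained from $(m+1,\dots,m+1)$ by applying "double every entry and append $2$" a total of $k-m$ times.*
2. *$N_k(p_0,\dots,p_k)\le CL^{1-\theta2^{m-k}}$ for every Hölder tuple, where $\theta=\min_j1/p_j$.*

*Proof.* We first recall the standard passage from (6) to a uniform bound for the truncations. Let $f_0,\dots,f_m$ be Schwartz functions with $\|f_j\|_{m+1}=1$. Then $G(t)=\int\prod_{j=0}^mf_j(x+jt)\,dx$ is a Schwartz function with $|G|\le1$. Multiplying $f_0(y)$ by $e^{-2\pi i\xi y}$ and $f_1(y)$ by $e^{2\pi i\xi y}$, we obtain from (6) that
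$$
\Big|\operatorname{p.v.}\int G(t)e^{2\pi i\xi t}\,\frac{dt}t\Big|\le B\qquad(\xi\in\mathbb R).
$$
Apply this at the frequencies $\xi/R$ and $\xi/r$, subtract, and integrate in $\xi$ against $\gamma(\xi)=e^{-\pi\xi^2}$. After the subtraction the double integral converges absolutely, and we get
$$
\Big|\int G(t)\,\frac{\gamma(t/R)-\gamma(t/r)}t\,dt\Big|\le2B .
$$
This kernel differs from $K$ in $L^1$ norm by at most
$$
c=2\int|1_{[-1,1]}(t)-\gamma(t)|\,\frac{dt}{|t|}<\infty .
$$
By density, $N_m(m+1,\dots,m+1)\le C:=\max(9,2B+c)$.

As before, we may assume $L>1$. Since $4C+36\le C^2$, the first claim follows from Lemma 4 by induction on $k$. The second follows by the interpolation in Step 3. $\square$

For $m=2$, hypothesis (6) is the $L^3\times L^3\to L^{3/2}$ case of the Lacey–Thiele theorem [LT]. So for every $k\ge2$ the multilinear Hilbert transform has the bound $O(L^{1-2^{2-k}})$ at a suitable tuple. This is twice the saving in the exponent of [DKT], at a different tuple.

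For $m=3$, hypothesis (6) is the $L^4\times L^4\times L^4\to L^{4/3}$ case of [H, Theorem 1.1], which builds on [O]. Granting those preprints, the bound becomes $O(L^{1-2^{3-k}})$ for $k\ge3$. For example, $N_4(8,8,8,8,2)=O(\sqrt L)$.

## References

[C] M. Cotlar, *A unified theory of Hilbert transforms and ergodic theorems*, Rev. Mat. Cuyana 1 (1955), 105–167.

[DKT] P. Durcik, V. Kovač and C. Thiele, *Power-type cancellation for the simplex Hilbert transform*, J. Anal. Math. 139 (2019), 67–82; arXiv:1608.00156.

[G] L. Grafakos, *An elementary proof of the square summability of the discrete Hilbert transform*, Amer. Math. Monthly 101 (1994), 456–458.

[H] B. Hu, *Sparse domination and an extended $L^p$ range for the trilinear Hilbert transform*, preprint (2026), arXiv:2610.39096.

[LT] M. Lacey and C. Thiele, *$L^p$ estimates on the bilinear Hilbert transform for $2<p<\infty$*, Ann. of Math. 146 (1997), 693–724; and *On Calderón's conjecture*, Ann. of Math. 149 (1999), 475–496.

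[MV] H. L. Montgomery and R. C. Vaughan, *Hilbert's inequality*, J. London Math. Soc. (2) 8 (1974), 73–82.

[O] OpenAI, *An $L^3$ bound for the trilinear Hilbert transform*, preprint (October 2026), github.com/openai/math, entry 086.

[T] T. Tao, *Cancellation for the multilinear Hilbert transform*, Collect. Math. 67 (2016), 191–206; arXiv:1505.06479.

[ZK] P. Zorin-Kranich, *Cancellation for the simplex Hilbert transform*, Math. Res. Lett. 24 (2017), 581–592; arXiv:1507.02436.
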